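# Global dynamics of interacting dark energy in the brane scenario: a limit cycle and sharp survival thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global theorems for the flat Friedmann–Robertson–Walker (FRW) brane carrying a scalar field that exchanges energy with dark matter at the rate $Q=\alpha H\rho_m$. The late-time limits of all solutions are classified, for both signs of $\alpha$ and all potentials with a limiting logarithmic slope. For $\alpha>0$ a solution may end in finite time. Two sharp thresholds, one for the slope of the potential and one for the mass at its minima, decide whether an open set of solutions survives or almost none does. For an exponential potential at low energy, the basin of the scaling solution can be bounded by a limit cycle, which we prove to be unique and repelling. We also obtain an optimal bound, independent of the potential, on the dark matter fraction that the coupling can sustain.

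Keywords: Brane cosmology; Interacting dark energy; Global phase space; Limit cycle; Coincidence problem.

PACS Numbers: 98.80.-k, 95.36.+x, 04.50.-h.

## I. Introduction

On a Randall–Sundrum (RS2) brane the Friedmann equation acquires a term quadratic in the energy density, and general relativity is recovered when the density is small compared with the tension $\lambda$ [1,2]. The phase space of an uncoupled scalar field on such a brane has been studied for wide classes of potentials by linearization, centre manifolds and numerical integration [3,4].

A coupling between dark energy and dark matter can keep their densities comparable [5]. For $Q=\alpha H\rho_m$ and an exponential potential in general relativity, the critical points and their linear stability were examined in [6–8]. Böhmer et al. [7] charted the stability region of the scaling point numerically. Chongchitnan [9] observed numerically that trajectories can reach $\dot\phi=0$, where the equations are singular, and argued that initial data must be tuned to avoid this. Biswas and Chakraborty [10] placed the model on the RS2 brane, listed eleven families of critical points and gave local stability conditions. None of these analyses determines the fate of a general solution. Global theorems are available for couplings that vanish with $\dot\phi$ [11,12], but that is exactly the property this coupling lacks.

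The aim of the present work is a global analysis of the model of [10]. Let $\gamma$ be the barotropic index of dark matter ($\omega_m$ in [10]), $m=3\gamma-\alpha$ and $s=-V_\phi/V$. For $\alpha>0$ three numbers govern the dynamics:

$$
s_H^2=2m+\frac{(2-\gamma)m^2}{2\alpha},\qquad
\mu_H=\begin{cases}\tfrac34m(4-m),&m\le3,\\ \tfrac94,&m\ge3,\end{cases}\qquad
\Omega_H=\frac{m(6-m)}{6\alpha+3\gamma(6-m)} .
\tag{1}
$$

We show that a tail of the potential carries an open set of everlasting solutions when its limiting slope lies in $(0,s_H)$, and only a null set when its slope exceeds $s_H$. The same dichotomy holds at a minimum, with $V_{\phi\phi}/H^2$ compared with $\mu_H$. For every potential, only a null set of solutions keeps the dark matter fraction uniformly above $\Omega_H$.

The number $s_H$ comes from an elementary linearization, for which we claim no novelty. The global statements and the limit cycle are, to our knowledge, new even in general relativity. Our proof of uniqueness of the cycle adapts a comparison method developed for Liénard and predator–prey equations [13–15]. Our volume argument is a form of the density method of Rantzer [16].

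Section II sets up the equations. Section III analyses the phase plane for constant slope. Section IV treats general potentials on the brane, and Section V contains the conclusions. We put $8\pi G=c=1$, and $C,c$ denote positive constants.

## II. Basic equations and the dynamical system

Write $K=\dot\phi^2/2$ and $\rho=K+V+\rho_m$. As in [10], there is no dark radiation, and

$$
3H^2=\rho\Big(1+\frac{\rho}{2\lambda}\Big),\qquad \dot\rho_m+3\gamma H\rho_m=Q,\qquad \dot K+\dot V+6HK=-Q,
$$

with $H>0$ and $Q=\alpha H\rho_m$. Throughout we assume

$$V\in C^2(\mathbb R),\quad V>0,\quad 0<\lambda\le\infty,\quad 0<\gamma<2,\quad \alpha\ne0,\quad 0<m<6 .$$

The case $\lambda=\infty$ is general relativity. For dust the conditions on $\alpha$ read $0<|\alpha|<3$.

Solutions are maximal solutions with $\rho_m>0$ and $\dot\phi\neq0$. Reflecting $\phi$ if necessary, we take $\dot\phi>0$. With a prime for $d/dN$, $N=\ln a$,

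$$
\phi'=\frac{\sqrt{2K}}{H},\qquad K'=-6K-V'-\alpha\rho_m,\qquad \rho_m'=-m\rho_m .
\tag{2}
$$

It follows that

$$
\rho'=-6K-3\gamma\rho_m,\qquad J'=-6J-V',\quad\text{where } J=K+\frac{\alpha\rho_m}{6-m}.
\tag{3}
$$

"Null" and "almost every" refer to Lebesgue measure on the data $(\phi,K,\rho_m)$.

### A. The end and the beginning of a solution

Since $\rho$ decreases and $\phi'\le\sqrt6$, a solution can end at finite $N$ only through $K\to0$. There $K'\to-\alpha\rho_m$, so this cannot happen if $\alpha<0$. If $\alpha>0$ it happens for all data with $K$ small enough at given $\phi$ and $\rho_m$, and we say that the solution *stalls*. No continuation exists, because (2) would make $K$ negative. In particular, the continuation with $\dot\phi\equiv0$ suggested in [9] violates the energy balance.

A solution that does not stall is called *complete*. It either *freezes*, $\phi\to\phi_\infty<\infty$, or *runs away*, $\phi\to\infty$. We note that

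$$
\text{if }\alpha>0,\text{ no complete solution has }V_\phi\ge0\text{ at all late times.}
\tag{4}
$$

Otherwise (3) would give $J=O(e^{-6N})$, whereas $J>ce^{-mN}$.

**Proposition 1.** *If $\lambda<\infty$ and $\alpha>0$, every solution begins at a finite value of $\phi$, with $K\sim Ca^{-6}$ and $\rho/K\to1$.*

*Proof.* We have $\phi'\le\sqrt{12\lambda/\rho_m}=O(e^{mN/2})$. So $\phi$ is bounded in the past and $V'=O(e^{mN/2})$. By (3), $K$ is bounded on finite intervals. It cannot reach zero backwards in time, since $K'<0$ near $K=0$. Integrating (3) gives $J=J_0e^{-6N}+O(e^{mN/2})$ as $N\to-\infty$, and $J>ce^{-mN}$ forces $J_0>0$. ∎

### B. Normalized variables

Define

$$
u=\sqrt{\frac K\rho},\qquad r=\frac{\rho_m}{\rho_m+V},\qquad v=\ln\frac{r}{1-r},\qquad \sigma=\sqrt6\,b\,s(\phi),\qquad b=\Big(1+\frac\rho{2\lambda}\Big)^{-1/2}.
$$

Then $\phi'=\sqrt6\,bu$, $(\ln V)'=-\sigma u$, and (2) gives exactly

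$$
u'=\frac{1-u^2}{2u}\,E,\qquad r'=r(1-r)(\sigma u-m),\qquad v'=\sigma u-m,
\tag{5}
$$

where

$$
E=(1-r)B-rD=B-rA,\qquad B=u(\sigma-6u),\qquad D=\alpha+3(2-\gamma)u^2,\qquad A=B+D .
$$

The potential and the brane enter (5) only through $\sigma$. In the time $d\tau=dN/2u$ the system is polynomial on the closed unit square.

We shall use the following published result.

**Limit set theorem.** *Suppose a planar time-dependent vector field converges locally uniformly to a smooth autonomous one. The $\omega$-limit set of a bounded solution is compact, connected, invariant and internally chain recurrent for the limiting flow [17]. If the critical points are isolated, each point of this set is critical, is periodic, or lies on a cycle of critical points contained in the set [18].*

Here a cycle of critical points is a closed oriented chain of critical points and connecting orbits.

### C. Phase volume

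The divergence of the full three-dimensional flow is

$$
\operatorname{div}=-6-\frac{V_\phi}{H\dot\phi}\qquad\text{for the measure } d\phi\,dK\,d\ln\rho_m,
\tag{6}
$$

$$
\operatorname{div}=\partial_uu'\big|_{\sigma\text{ fixed}}\qquad\text{for the measure } d\phi\,du\,dv .
\tag{7}
$$

In (6) the two terms containing $dH/d\rho$ cancel. For (7) use $\rho=V(1+e^v)/(1-u^2)$. The terms containing $db/d\rho$ then add up to $\sqrt6\,\rho\,b_\rho\,su\,[-1+(1-r)+r]=0$. Multiplying a measure by $W>0$ adds $(\ln W)'$ to the divergence.

**Lemma 1.** *Let $\nu$ be a measure with positive $C^1$ density on an open set, and let $\mathcal R$ be a Borel subset with $\nu(\mathcal R)<\infty$. The complete solutions that eventually stay in $\mathcal R$ and satisfy $\int^N\operatorname{div}_\nu\,dN\to+\infty$ form a null set.*

*Proof.* Let $S$ consist of the points of this set whose whole forward orbit lies in $\mathcal R$, and let $\Phi_N$ be the flow. Liouville's formula gives

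$$\int_S\exp\Big(\int_0^N\operatorname{div}_\nu\Big)d\nu=\nu(\Phi_NS)\le\nu(\mathcal R).$$

By Fatou's lemma, $\nu(S)=0$. The remaining points lie in the null sets $\Phi_n^{-1}S$, $n\in\mathbb N$. ∎

When $\mathcal R$ involves constants that depend on the solution, we take a countable union over those constants.

## III. Critical points and phase-space analysis

In this section $\sigma=\sqrt6\,s>0$ is constant, as it is for an exponential potential with $\lambda=\infty$. Put

$$u_1=\frac\sigma6,\qquad u_*=\frac m\sigma,\qquad r_*=\frac{B(u_*)}{A(u_*)},$$

and, for $\alpha<0$,

$$u_c^2=\frac{|\alpha|}{3(2-\gamma)},\qquad s_6^2=\frac{(2-\gamma)m^2}{2|\alpha|}.$$

Table I lists the critical points, with labels following [10] where possible.

**Table I.** Critical points of (5), with dark matter fraction $\Omega_m$ and deceleration parameter $q$.

| Point | $(u,r)$ | Existence | $\Omega_m$ | $q$ |
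|---|---|---|---|---|
| $O$ | $(0,0)$ | always | $0$ | $-1$ |
| $P_4^0,\ P_4^1$ | $(1,0),\ (1,1)$ | always | $0$ | $2$ |
| $P_{11}$ | $(u_1,0)$ | $s^2<6$ | $0$ | $s^2/2-1$ |
| $P_{10}$ | $(u_*,r_*)$ | $s^2>m$, and $s<s_6$ if $\alpha<0$ | $\frac{m}{3\gamma}(1-m/s^2)$ | $m/2-1$ |
| $P_6$ | $(u_c,1)$ | $\alpha<0$ | $1-u_c^2$ | $m/2-1$ |

Wherever $A>0$, set $\psi=(1-u^2)A/2u$ and $F=B/A$. Then $u'=\psi(F-r)$, which is the form of a predator–prey system. The function

$$
L=\int_{u_*}^u\frac{\sigma u-m}{\psi}\,du+\int_{v_*}^v(r-r_*)\,dv\qquad\text{obeys}\qquad L'=(\sigma u-m)(F-r_*).
\tag{8}
$$

For the rest of this section let $\alpha>0$ and $s^2>m$, so that $\sigma>m$. The function $A$ is concave with $A(0)=\alpha$ and $A(1)=\sigma-m$, so it is positive on $[0,1]$. One finds

$$
F_u=\frac{T}{A^2},\qquad T=\alpha\sigma-12\alpha u-3(2-\gamma)\sigma u^2,\qquad T(u_*)=\frac{6\alpha}{\sigma}(s^2-s_H^2).
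$$

The Jacobian at $P_{10}$ has positive determinant and trace $\psi F_u(u_*)$. Hence $P_{10}$ is a sink for $s<s_H$ and a source for $s>s_H$. The condition stated in [10] lacks the term $2m$ of (1).

Partial fractions give the identity on which this section rests:

$$
\frac{\psi F_u}{\sigma u-m}=-\Delta(u)\left[3(2-\gamma)+\frac{\alpha\sigma}{mu}-\frac{T(u_*)}{u_*(\sigma u-m)}\right],\qquad
\Delta=\frac12\Big[3\gamma+\frac{\sigma u-m}{1-u^2}\Big]^{-1}.
\tag{9}
$$

Here $\Delta=(1-u^2)/2A$ is positive. It is strictly decreasing because $\sigma(1+u^2)-2mu>0$.

### A. The boundary of the square

The edges $r=0$, $r=1$ and $u=1$ are invariant. Orbits leave the square through $u=0$, $r>0$, and so does the edge $r=1$.

In the interior, $r$ increases near $P_{11}$, $P_4^0$ and $P_4^1$ and decreases near $O$, while $u$ decreases near $P_4^1$. So no interior orbit ends at $P_{11}$, $P_4^0$ or $P_4^1$, and none starts at $O$ or $P_4^1$.

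The point $O$ is a saddle-node with unstable direction $r=0$. On its centre manifold $u\simeq\alpha r/\sigma$ we have $dr/d\tau\simeq-2m\alpha r^2/\sigma$. Thus exactly one interior orbit $\mathcal S$ ends at $O$.

If $s^2<6$, then $P_4^0$ is a source, and $P_{11}$ is a saddle with one interior unstable orbit $\mathcal U$.

If $s^2\ge6$, no interior orbit starts at $P_4^0$. Indeed $B\ge0$ gives $d\ln(1-u)/d\tau\le2rA$. Along such an orbit $r$ would be integrable in the past, so $1-u$ could not tend to zero.

Finally, $P_{10}$ is a node, focus or centre. The only possible cycle of critical points is therefore the loop $\Pi$ formed by the segment $OP_{11}$ and $\mathcal U$. It exists only if $s^2<6$ and $\mathcal U=\mathcal S$.

**Lemma 2.** *The runaway solutions of (2) for which $\sigma$ converges and $(u,r)$ has limit set $\Pi$ form a null set.*

*Proof.* The durations of successive circuits of $\Pi$ tend to infinity. The time per circuit spent outside $\varepsilon$-neighbourhoods of $O$ and $P_{11}$ stays bounded.

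Since $v$ is bounded above, $\int^N(\sigma u-m)\,dN\le C$. The integrand exceeds a positive constant near $P_{11}$ and is always at least $-m$. Hence the orbit spends a fraction at least $c$ of its time in the $\varepsilon$-neighbourhood of $O$, with $c$ independent of small $\varepsilon$.

It follows that the time average of the positive quantity

$$-\frac{V_\phi}{H\dot\phi}=\frac{\sigma(1-r)(1-u^2)}{2u}$$

tends to infinity. Apply (6) and Lemma 1 with $\nu=d\phi\,dK\,d\rho_m/(1+\phi^2)$ and $\mathcal R=\{\rho\le C\}$. The factor $1+\phi^2$ contributes only $O(\ln N)$ to the integrated divergence. ∎

### B. Steep slopes

Let a subscript $H$ denote evaluation at $\sigma_H=\sqrt6\,s_H$. Put

$$
u_0=\frac m{\sigma_H},\qquad k(u)=\Delta_H\Big[3(2-\gamma)+\frac{\alpha\sigma_H}{mu}\Big],\qquad \kappa=k(u_0),\qquad W=\frac{e^{\kappa v}}{\psi_H(u)} .
$$

The function $k$ is positive and strictly decreasing.

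**Lemma 3.** *Whenever $\sigma\ge\sigma_H$, whether or not $\sigma$ is constant,*

$$
\partial_uu'+(\ln W)'\ \ge\ (\kappa-k(u))(\sigma_Hu-m)+\kappa(\sigma-\sigma_H)u .
\tag{10}
$$

*Both terms on the right are non-negative, and the first vanishes only at $u=u_0$.*

*Proof.* The left side equals $\psi_H\,\partial_u(u'/\psi_H)+\kappa(\sigma u-m)$, and

$$\frac{u'}{\psi_H}=F_H-r+(\sigma-\sigma_H)(1-r)\frac{u}{A_H}.$$

By (9), $\psi_H\,\partial_uF_H=-k(u)(\sigma_Hu-m)$. Moreover $\partial_u(u/A_H)=(\alpha+3\gamma u^2)/A_H^2>0$. ∎

### C. Periodic orbits

**Lemma 4.** *If $m<s^2<s_H^2$, every periodic orbit $\Gamma$ satisfies*

$$I:=\oint_\Gamma\partial_uu'\,dN=\oint_\Gamma\psi F_u\,dN>0 .$$

*Proof.* The two integrals agree because $\partial_uu'=\psi F_u+(\ln\psi)'$.

*Step 1: folding the orbit.* The function $F$ has a single maximum, at some $\hat u<u_*$. Put $G=(\sigma u-m)/(\psi F_u)$. Since $T(u_*)<0$, the bracket in (9) decreases on each side of $u_*$. It is positive on $(0,\hat u)$ and on $(u_*,1)$. So $G$ is negative and strictly decreasing on these two intervals, and it is positive on $(\hat u,u_*)$.

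The orbit $\Gamma$ surrounds $P_{10}$ and crosses $u=u_*$ exactly twice. On $r=F(u)$ the sign of $u''$ is that of $u_*-u$. Hence $u$ has one maximum and one minimum on $\Gamma$. By (8), $\Gamma$ cannot lie in $u\ge\hat u$. The line $u=\hat u$ therefore cuts it into a left arc $\Gamma_1$ and a right arc $\Gamma_2$.

Use $Z=F(u)$ as a coordinate on each arc, and let $\hat Z=F(\hat u)$. Each $\Gamma_i$ consists of two graphs $v_i^-(Z)\le v_i^+(Z)$ over $[Z_i,\hat Z]$, which meet at $Z_i$. They satisfy

$$
\frac{dv}{dZ}=\frac{G_i(Z)}{Z-r(v)},\qquad r(v_i^-)<Z<r(v_i^+)\quad (Z>Z_i),\qquad v_1^\pm(\hat Z)=v_2^\pm(\hat Z).
\tag{11}
$$

Here $G_1$ is negative and decreasing in $Z$. The function $G_2$ is positive for $Z>r_*$, and negative and increasing for $Z<r_*$.

Let $Z_m=\max(Z_1,Z_2)$. There is then a $Z_0\in[Z_m,\hat Z)$ with $G_2>G_1$ on $(Z_0,\hat Z)$ and $G_2<G_1$ on the possibly empty interval $(Z_m,Z_0)$.

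*Step 2: the folded arcs cross.* The differences $d^+=v_2^+-v_1^+$ and $d^-=v_1^--v_2^-$ are positive just below $\hat Z$. Apply the comparison theorem to (11) with $Z$ decreasing. Neither difference can vanish while $Z>Z_0$, and once one of them vanishes it remains non-positive.

By (5), $(Z-r)\,dv=(\sigma u-m)\psi^{-1}du$ along $\Gamma$. So $\oint Z\,dv=0$, which means

$$
\int_{Z_1}^{\hat Z}(v_1^+-v_1^-)\,dZ=\int_{Z_2}^{\hat Z}(v_2^+-v_2^-)\,dZ .
$$

Suppose $Z_2<Z_1$. Then $d^\pm(Z_1)>0$, so $d^\pm>0$ on $[Z_1,\hat Z)$, contradicting this equality. Hence $Z_1\le Z_2$ and $d^\pm(Z_2)\le0$. Let $Z^\pm\in[Z_2,Z_0]$ be the largest zero of $d^\pm$ below $\hat Z$, and let $v^\pm$ be the common value of $v$ there.

*Step 3: the sign of $I$.* We have $\psi F_u\,dN=dZ/(Z-r)=dv/G$. The upper graphs over $[Z^+,\hat Z]$ and the lower graphs over $[Z^-,\hat Z]$ contribute

$$
\int_{Z^+}^{\hat Z}\Big[\frac1{r(v_1^+)-Z}-\frac1{r(v_2^+)-Z}\Big]dZ+\int_{Z^-}^{\hat Z}\Big[\frac1{Z-r(v_1^-)}-\frac1{Z-r(v_2^-)}\Big]dZ .
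$$

Both integrands are positive.

What remains of each $\Gamma_i$ is a cap in $Z\le Z_0$ joining the levels $v^-$ and $v^+$. If $Z_0=Z_2$, both caps are points. Otherwise $G_1(Z_0)=G_2(Z_0)=-g<0$, with $|G_1|\le g$ on the first cap and $|G_2|\ge g$ on the second. Since $v$ decreases on the first cap and increases on the second, together they contribute

$$\int_{v^-}^{v^+}\Big(\frac1{|G_1|}-\frac1{|G_2|}\Big)dv\ge0 .\qquad∎$$

### D. The phase portrait

**Theorem 1.** *Let $\alpha>0$, and let $\sigma=\sqrt6\,s>0$ be constant with $s^2>m$.*

1. *If $s\ge s_H$, there is no periodic orbit and $P_{10}$ repels. Every interior orbit other than $P_{10}$ and $\mathcal S$ stalls.*
2. *If $s<s_H$, there is at most one periodic orbit $\Gamma$, and it is hyperbolic and repelling. When it exists, its interior is the basin of $P_{10}$, and every orbit outside it other than $\mathcal S$ stalls.*
3. *$\Gamma$ exists for all $s<s_H$ sufficiently close to $s_H$. It also exists whenever $6\le s^2<s_H^2$, and it is then the past limit set of every interior orbit other than $P_{10}$.*

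*Proof.* (1) By Lemma 3 the flow strictly expands the measure $W\,du\,dv$. The region inside a periodic orbit, or inside $\Pi$, would be invariant and of finite measure, which is impossible. For the same reason $P_{10}$ is not attracting. The system is analytic, so at $s=s_H$ this point is a repelling focus. The limit set theorem and Section III A give the rest.

(2) By Lemma 4 all periodic orbits are hyperbolic and repelling. They all surround $P_{10}$. If there were two, a non-periodic orbit between them would approach a periodic orbit, which is impossible. The same argument shows that orbits inside $\Gamma$ tend to $P_{10}$.

A complete orbit outside $\Gamma$ has limit set $O$ or $\Pi$. If one orbit spiralled to $\Pi$, so would all orbits starting between two of its successive crossings of a transversal. This would contradict Lemma 2.

(3) At $s=s_H$ the point $P_{10}$ has a trapping disc for the reversed flow. The disc persists for slightly smaller $s$, when $P_{10}$ is a sink. The Poincaré–Bendixson theorem then gives $\Gamma$.

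Backward orbits never leave the square. For $6\le s^2<s_H^2$, Section III A shows that a non-constant interior orbit cannot approach a critical point or a cycle of critical points in the past. So it approaches a periodic orbit. ∎

For dust, the range $6\le s^2<s_H^2$ is non-empty exactly when $0<\alpha<1$. In that range every non-scaling solution of general relativity emerges from the big bang with oscillations that are asymptotically periodic in $\ln a$. By Proposition 1, any finite brane tension replaces them by kinetic domination.

## IV. Stability analysis

We now return to general $V$ and $\lambda$.

### A. Late-time limits

**Theorem 2.** *Consider a complete solution. (For $\alpha<0$ every solution is complete.)*

*(a) If it freezes at $\phi_\infty$, it tends to de Sitter space with $\rho=V(\phi_\infty)$, and $\alpha V_\phi(\phi_\infty)\le0$. For $\alpha>0$, the solutions with $V_\phi(\phi_\infty)\neq0$ form a null set. For $\alpha<0$, every state $(\phi_1,0,0)$ with $V_\phi(\phi_1)>0$ is Lyapunov stable.*

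*(b) If it runs away and $s(\phi)\to s_\infty\in\mathbb R$, then $s_\infty\ge0$. The limit set of $(u,r)$ is given by Table II, evaluated at $\sigma_\infty=\sqrt6\,s_\infty$.*

**Table II.** Limit sets of runaway solutions.

| Coupling | Slope | Limit set |
|---|---|---|
| either sign | $s_\infty^2\le m$ | $P_{11}$ (equal to $O$ if $s_\infty=0$) |
| $\alpha<0$ | $m<s_\infty^2<s_6^2$ | $P_{10}$ |
| $\alpha<0$ | $s_\infty\ge s_6$ | $P_6$ |
| $\alpha>0$ | $s_\infty^2>m$ | $P_{10}$ or, for a null set of solutions, $\Gamma$ or $\Pi$ |

*Proof.* Whenever $V$ converges along a complete solution, $K=\rho-V-\rho_m$ converges too. Then $\rho'\le-6K$ forces $K\to0$.

(a) Thus $(u,r)\to O$ and $\sigma$ has a limit $\sigma_\infty$. Near $O$,

$$E=u(\sigma_\infty+o(1))-r(\alpha+o(1)).$$

If $\alpha\sigma_\infty<0$, then $u'$ has a fixed sign and $|u'|\ge c$ at all late times, which is impossible.

If $\alpha>0$ and $V_\phi(\phi_\infty)<0$, the divergence (6) tends to $+\infty$. Lemma 1 then applies with $\nu=d\phi\,dK\,d\rho_m$ and $\mathcal R$ bounded.

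For $\alpha<0$, stability follows because $\phi$ increases, $\rho$ decreases and $V\le\rho$.

(b) Since $V$ is bounded along the solution, $s_\infty\ge0$. If $s_\infty>0$ then $\rho\to0$. In every case $\sigma\to\sigma_\infty$.

Set $u_c=0$ when $\alpha>0$. The signs of $B$ and $D$ in $E=(1-r)B-rD$ show that

$$
\min(u_1,u_c)\le\liminf u\le\limsup u\le\max(u_1,u_c).
\tag{12}
$$

If $s_\infty=0$, then $v'\to-m$, so $r\to0$, and (5) then gives $u\to0$.

From now on let $s_\infty>0$. The condition $m<6$ implies $u_c^2<m/6=u_1u_*$.

We first exclude convergence to $O$. For $\alpha<0$, (12) does this. For $\alpha>0$, such convergence would make $r$ decay exponentially. If $u\ge2\alpha r/\sigma_\infty$ at some late time, then $E>0$. The inequality then persists and $u$ increases, a contradiction. So $u=O(r)$, and $\phi$ would be bounded.

*Case $s_\infty^2\le m$.* The strip (12) lies in $u\le u_*$ and avoids $u=1$. In it $r$ is non-increasing, and strictly decreasing along interior orbits. There are no periodic orbits or cycles, so the limit set is a critical point. It is not $P_6$, near which $r$ decreases. Hence it is $P_{11}$.

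*Case $\alpha<0$, $s_\infty^2>m$.* The strip is $u_c\le u\le\min(u_1,1)$, and $A>0$ there.

If $u_*\le u_c$, that is $s_\infty\ge s_6$, then $r$ is monotone in the strip. If $u_*>u_c$, observe that

$$\frac BD=\frac{\sigma/u-6}{3(2-\gamma)-|\alpha|/u^2}$$

decreases in the strip, and hence so does $F$. The function $L$ of (8) is then non-increasing and diverges at $r=0$, $r=1$ and $u=1$. By LaSalle's principle, all interior orbits of the strip tend to the sink $P_{10}$.

The invariant edges contain no cycle, so in both situations the limit set is a critical point. It is not $P_{11}$ or $P_4^0$, near which $r$ increases. It is not $P_4^1$, near which $u$ decreases. If $u_*>u_c$ it is not $P_6$, near which $r$ decreases.

*Case $\alpha>0$, $s_\infty^2>m$.* By Section III the limit set is a critical point, $\Gamma$ or $\Pi$. The boundary points are excluded as before. Lemma 2 deals with $\Pi$. For $\Gamma$, Lemma 4 shows that the divergence (7) has positive mean. Apply Lemma 1 with $\nu=d\phi\,du\,dv/(1+\phi^2)$, restricting $(u,v)$ to a compact neighbourhood of $\Gamma$. ∎

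### B. Survival thresholds

At a critical point $\phi_0$ of $V$, let $H_0$ be the de Sitter rate for $\rho=V(\phi_0)$, and put $\mu=V_{\phi\phi}(\phi_0)/H_0^2$.

**Theorem 3.** *Let $\alpha>0$.*

*(a) The complete solutions contain a non-empty open set if any one of the following holds:*

- *(i) $s(\phi)\to s_\infty\in(0,s_H)$ as $\phi\to\infty$;*
- *(ii) $s>0$ for large $\phi$, with $s\to0$ and $ds/d\phi\to0$;*
- *(iii) $V$ has a minimum with $0<\mu<\mu_H$.*

*(b) If $\liminf_{\phi\to\infty}s>s_H$, the runaway solutions form a null set. The solutions that freeze at a minimum with $\mu>\mu_H$ also form a null set.*

*(c) Suppose that all critical points of $V$ are non-degenerate and all minima have $\mu>\mu_H$. Suppose also that $\liminf s>s_H$, or that $V$ is non-decreasing for large $\phi$. Then almost every solution stalls.*

*Proof.* Part (c) follows from (b), Theorem 2(a) and (4), since (4) rules out freezing at a maximum. For (a) we use the standard fact that an asymptotically stable point remains stable under perturbations that are uniformly small for all time.

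*Proof of (a)(i).* The limiting system has an asymptotically stable point, namely $P_{11}$ if $s_\infty^2\le m$ and $P_{10}$ otherwise. In the borderline case $s_\infty^2=m$, the centre manifold carries $r'\simeq-A(u_1)r^2$, which gives stability in $r\ge0$.

Take data near this point with $\phi$ large. Then $\rho=V/[(1-r)(1-u^2)]$ is small. Since $\phi$ increases and $\rho$ decreases, $|\sigma-\sigma_\infty|$ stays small, and the solution is complete.

*Proof of (a)(ii).* Consider the region

$$\sigma/12\le u\le\sigma/3,\qquad r\le\sigma^2/(48\alpha),\qquad \phi\ge\phi_1 .$$

In it, as $\phi_1\to\infty$,

$$(\ln\sigma)'=6b^2s_\phi\,u/\sigma+O(u^2+r)=o(1),\qquad(\ln r)'=-m+o(1).$$

Moreover $(\ln u)'\ge\frac32+o(1)$ on $u=\sigma/12$, and $(\ln u)'\le-\frac32+o(1)$ on $u=\sigma/3$. For large $\phi_1$ the region is therefore forward invariant. It has non-empty interior, and no solution in it stalls.

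*Proof of (a)(iii).* Put

$$\ell=\phi_0-\phi>0,\qquad \xi=\frac{\phi'}{\ell},\qquad \zeta=\frac{\alpha\rho_m}{H^2\ell^2},\qquad h=-\frac{H'}H,\qquad \tilde\mu=-\frac{V_\phi}{H^2\ell}.$$

Then (2) gives

$$
\xi'=\xi^2-(3-h)\xi+\tilde\mu-\frac\zeta\xi,\qquad \zeta'=\zeta(2\xi-m+2h),
\tag{13}
$$

with $h\to0$ and $\tilde\mu\to\mu$ as $(\phi,K,\rho_m)\to(\phi_0,0,0)$. The limiting system has an asymptotically stable point in each of the following cases, which cover $0<\mu<\mu_H$.

- Let $m\ge3$, or let $m<3$ and $\mu<m(6-m)/4$. Put $\xi_-=\frac12(3-\sqrt{9-4\mu})$. The point $(\xi_-,0)$ has the negative eigenvalues $2\xi_--3$ and $2\xi_--m$.
- Let $m<3$ and $\mu=m(6-m)/4$. The same point is stable in $\zeta\ge0$, since $\zeta'\simeq-4\zeta^2/[m(3-m)]$ on its centre manifold.
- Let $m<3$ and $m(6-m)/4<\mu<\mu_H$. The point with $\xi=m/2$ and $\zeta=\frac m2[\mu-m(6-m)/4]$ has positive determinant and trace $\frac2m(\mu-\mu_H)<0$.

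Take data close to $(\phi_0,0,0)$ with $(\xi,\zeta)$ near the stable point. While $(\xi,\zeta)$ remains near it, $\ell$ stays positive and both $\ell$ and $\rho-V(\phi_0)$ decrease. So $h$ and $\tilde\mu-\mu$ stay small, and the solution is complete.

*Proof of (b), runaway solutions.* Here $V\le Ce^{-c\phi}$ for large $\phi$. Hence $\rho\to0$, and eventually $\sigma\ge\sigma_1>\sigma_H$.

We claim that $w=V/\rho_m=e^{-v}$ is bounded away from zero. The ratio $R=\rho/\rho_m=(1+w)/(1-u^2)$ exceeds $1$ and obeys

$$
R'=mR-\frac{6K}{\rho_m}-3\gamma\le mw-\alpha,\qquad w'=(m-\sigma u)w .
\tag{14}
$$

Put $R_0=2/(1-u_0^2)$, and suppose that at some late time

$$w\le\varepsilon:=\min\Big(1,\ \frac{\alpha}{2m}e^{-2mR_0/\alpha}\Big).$$

While $u\ge u_0$, $w$ does not increase and $R'\le-\alpha/2$. So a time comes when $u\le u_0$ and $w\le\varepsilon$, and then $R\le R_0$. During the next $2R_0/\alpha$ e-folds we have $w\le\alpha/2m$, so $R$ would fall below $1$. This proves the claim.

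The solution therefore stays eventually in

$$\mathcal R=\{\phi\ge\phi_1,\ \ v\le C,\ \ 1-u^2\ge V(\phi)\},$$

where the last inequality holds once $\rho\le1$. Take $\nu=V^\delta W\,d\phi\,du\,dv$ with $2\delta=\kappa(1-\sigma_H/\sigma_1)$. Since $W\le Ce^{\kappa v}/(1-u^2)$,

$$\nu(\mathcal R)\le C\int_{\phi_1}^\infty V^\delta(1+|\ln V|)\,d\phi<\infty .$$

By (7) and (10),

$$\operatorname{div}_\nu\ge\kappa(\sigma-\sigma_H)u-\delta\sigma u\ge\delta\sigma u=-\delta(\ln V)' .$$

The integral of the last expression diverges, so Lemma 1 applies.

*Proof of (b), minima.* Integrating $(K+V)'\le-\alpha\rho_m$ up to $N=\infty$ gives $\alpha\rho_m\le m[K+V-V(\phi_0)]$. Thus $\zeta\le C(1+\xi^2)$. By (13), a large $\xi$ would satisfy $\xi'\ge\xi^2/2$ and blow up at finite $N$. Hence $\xi$ and $\zeta$ are bounded:

$$
K\le C\ell^2,\qquad \rho_m\le C\ell^2 .
\tag{15}
$$

If $\mu>9/4$ there is a further bound. At late times $\xi^2-(3-h)\xi+\tilde\mu\ge2c$. While $\theta=\zeta/\xi\le c$, we have $\xi'\ge c$ and $(\ln\theta)'\le C$. A sufficiently small $\theta$ would therefore stay below $c$ long enough for $\xi$ to exceed its bound. So $\theta$ is bounded below, which means

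$$
K\le C\rho_m^2/\ell^2 .
\tag{16}
$$

Now take

$$\nu=\ell^{-a_1}\rho_m^{a_2}\,d\phi\,dK\,d\ln\rho_m,\qquad a_1=\frac{4\mu}{m^2},\qquad a_2=\frac{a_1-3}2+\delta .$$

By (6) and the inequality of arithmetic and geometric means,

$$
\operatorname{div}_\nu=-6+\frac{\tilde\mu}{\xi}+a_1\xi-a_2m\ \ge\ \frac2m\Big[\mu-\frac34m(4-m)\Big]-\delta m+o(1).
$$

This is positive for small $\delta>0$, since $\mu>\mu_H\ge\frac34m(4-m)$.

It remains to find a region of finite measure in $0<\ell\le1$. If $\mu\le9/4$, then $\mu>\mu_H$ forces $m<1$. So $a_1>3$ and $a_2>0$, and we use the region (15). If $\mu>9/4$, we use (15) together with (16), noting that $a_2+2>0$. In both cases the measure is at most $C\int_0^1\ell^{2\delta-1}d\ell$. Lemma 1 completes the proof. ∎

### C. A bound valid for every potential

**Theorem 4.** *Let $\alpha>0$. For every potential and every tension, almost every solution either stalls or satisfies*

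$$\liminf_{N\to\infty}\frac{\rho_m}{\rho}\le\Omega_H .$$

*The constant $\Omega_H$ cannot be lowered.*

*Proof.* Suppose that $R\le R_1<1/\Omega_H$ at all late times, and let $\langle\cdot\rangle$ denote the average over $[0,N]$. The equality for $R'$ in (14) gives

$$\limsup\Big\langle\frac K{\rho_m}\Big\rangle\le\frac{mR_1-3\gamma}6<\frac\alpha{6-m}.$$

By Jensen's inequality, $\liminf\langle\alpha\rho_m/2K\rangle>3-m/2$.

By (2) and (6), the measure $d\phi\,d\dot\phi\,d\ln\rho_m$ has divergence $-3+\alpha\rho_m/2K$. Multiply it by $\rho_m^{\delta-1/2}/(1+\phi^2)$. The new measure is finite on $\{K\le R_1\rho_m,\ \rho_m\le1\}$. Its mean divergence is larger by $m/2-\delta m+o(1)$, and so is positive for small $\delta$. Lemma 1 applies.

For optimality, the value of $\Omega_m$ at $P_{10}$ increases from $0$ to $\Omega_H$ as $s^2$ goes from $m$ to $s_H^2$. By the proof of Theorem 3(a)(i) and by Theorem 2, each intermediate value is the limit for an open set of solutions with an exponential potential. ∎

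## V. Discussion and concluding remarks

The potential used in [10] is $V=V_0(\eta+e^{-\chi\phi})^{-\beta}$, which we take with $\eta>0$ and $\beta\chi\ne0$. It is monotone. Its downhill end has slope $|\beta\chi|$ if $\beta>0$, and is a plateau if $\beta<0$. Our results give the following picture for it.

- For $\alpha>0$, every solution moving uphill stalls.
- For $\alpha>0$ and $\beta>0$, an open set of downhill solutions survives if $|\beta\chi|<s_H$, and almost all survivors tend to $P_{11}$ or $P_{10}$. If $|\beta\chi|>s_H$, almost every solution stalls.
- For $\alpha>0$ and $\beta<0$, an open set of solutions rolls onto the de Sitter plateau.
- For $\alpha<0$, every downhill solution tends to the single point given by Table II. An uphill solution can freeze on the slope, at a de Sitter state with $V_\phi\neq0$.

For $\alpha>0$, every neighbourhood of a de Sitter state contains data that stall. The point $P_8$ of [10] is therefore not an attractor in the usual sense. Theorem 3 identifies when an open set of solutions nevertheless reaches a de Sitter minimum. For dust the threshold is $V_{\phi\phi}/H_0^2=\frac34(3-\alpha)(1+\alpha)$.

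Theorem 4 limits what this coupling can do for the coincidence problem. A solution that keeps $\rho_m/\rho$ bounded below has mean deceleration $\bar q=m/2-1$. For dust, acceleration then requires $\alpha>1$, and

$$\Omega_H=\frac{2(1+\bar q)(2-\bar q)}{9(1-\bar q)} .$$

This increases with $\bar q$ and equals $0.3$ at $\bar q=-1/4$. Whatever the potential and the tension, only a null set of solutions can maintain $\Omega_m\ge0.3$ with $\bar q<-1/4$.

Some questions remain open. We have not decided the measure of the survivors in the borderline cases $s_\infty=s_H$ and $\mu=\mu_H$, apart from the constant-slope case in Theorem 1. We have not shown that the slopes admitting the limit cycle form a single interval. Baryons, dark radiation, perturbations and the second coupling $Q\propto H\rho_\phi$ of [10] lie outside the present analysis.
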